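\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\title[The semi-small decomposition via truncation]
{The semi-small decomposition and the K\"ahler package of a matroid via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

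\begin{document}

\begin{abstract}
We give a short proof of the semi-small decompositions of Braden, Huh, Matherne,
Proudfoot, and Wang, and of the K\"ahler package, for both the Chow ring and the
augmented Chow ring of a matroid. The main step is a single count of degrees. It
reduces the Poincar\'e pairing and the Hodge--Riemann forms to those of truncated
lattices of smaller rank. The proof is self-contained, and it uses neither toric
geometry nor the Hodge theory of polytopes or varieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $E$. We describe a loopless \emph{matroid} $\M$ on $E$ by its
lattice of \emph{flats} $\mathscr{L}(\M)$. This is a family of subsets of $E$,
containing $\varnothing$ and $E$ and closed under intersection, such that for each
flat $F$ the sets $G\setminus F$, with $G$ covering $F$, partition $E\setminus F$.
We write $d$ for the rank of $\M$ and $\cl$ for its closure operator. The
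localization $\M^F$ and the contraction $\M_F$ have the lattices $[\varnothing,F]$
and $[F,E]$. The flats of the deletion $\M\setminus i$ are the sets $F\setminus i$,
and $i$ is a \emph{coloop} when $E\setminus i$ is a flat of $\M$.

Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} decomposed the Chow ring and
the augmented Chow ring of $\M$ over the corresponding rings of $\M\setminus i$
(Theorem \ref{thm:decomposition}). From this they deduced the K\"ahler package for
both rings (Theorem \ref{thm:kahler}). Our aim is a simpler proof of these results.

\subsection{}
The \emph{Chow ring} $\uCH(\M)$ has a generator $x_F$ of degree one for each
nonempty proper flat $F$, and the relations
\[
x_Fx_G=0\quad(F,G\text{ incomparable}),\qquad
\sum_{F\ni i}x_F=\sum_{F\ni j}x_F\quad(i,j\in E).
\]
The \emph{augmented Chow ring} $\CH(\M)$ has a generator $x_F$ for each proper flat
$F$. With $y_i=\sum_{F\not\ni i}x_F$, its relations are
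\[
x_Fx_G=0\quad(F,G\text{ incomparable}),\qquad y_ix_F=0\quad(i\notin F).
\]
We use real coefficients.\footnote{The statements in \cite{BHMPW} are over
$\mathbb{Q}$. Sections \ref{sec:ring} and \ref{sec:duality} hold verbatim over
$\mathbb{Q}$, and Theorem \ref{thm:kahler} over $\R$ implies the same theorem over
$\mathbb{Q}$.} Let $A(\M)$ stand for either ring. In the first case, assume that $E$
is nonempty and put $n=d-1$. In the second case, put $n=d$. There is a
\emph{degree map} $\deg\colon A^n(\M)\to\R$ with value $1$ on the product of the
generators in any maximal chain, and the \emph{Poincar\'e pairing} is
$(a,b)\mapsto\deg(ab)$.

For $i\in E$, let $C$ be the image of the algebra homomorphism
\[
\theta\colon A(\M\setminus i)\longrightarrow A(\M),\qquad
x_F\longmapsto x_F+x_{F\cup i},
\]
in which terms not indexed by flats of $\M$ are omitted. Let $\mathscr{S}_i$ be the
set of flats $F\subsetneq E\setminus i$ for which $F\cup i$ is also a flat, where
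$F=\varnothing$ is excluded in the case of $\uCH(\M)$.

\begin{theorem}[\cite{BHMPW}]\label{thm:decomposition}
The ring $A(\M)$ splits into indecomposable graded $A(\M\setminus i)$-modules as
follows.\footnote{For $\uCH(\M)$ with $E=\{i\}$, the summand $x_{E\setminus i}C$ is
omitted. Both rings then equal $\R$, and we leave this case aside.}
\begin{enumerate}
\item If $i$ is not a coloop, then
\[
A(\M)=C\oplus\bigoplus_{F\in\mathscr{S}_i}x_{F\cup i}C,
\]
and the summands are mutually orthogonal under the Poincar\'e pairing.
\item If $i$ is a coloop, then
\[
A(\M)=C\oplus x_{E\setminus i}C\oplus\bigoplus_{F\in\mathscr{S}_i}x_{F\cup i}C,
\]
and the summands are mutually orthogonal, apart from the pair $C$,
$x_{E\setminus i}C$.
\end{enumerate}
Moreover, $C\cong A(\M\setminus i)$ and
$x_{F\cup i}C\cong A(\M^F)\otimes\uCH(\M_{F\cup i})[-1]$, where $[-1]$ raises
degrees by one. In case (2), $x_{E\setminus i}C\cong A(\M\setminus i)[-1]$.
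\end{theorem}

\subsection{}
For $S\subseteq E$, put $v_S=-\sum_{j\notin S}\e_j\in\R^E$. The
\emph{permutohedral fan} in $\R^E/\R v_\varnothing$ has the cones
$\operatorname{cone}\{v_S\}_{S\in\mathscr{F}}$, where $\mathscr{F}$ is a chain of
nonempty proper subsets of $E$. The \emph{stellahedral fan} in $\R^E$ has the cones
$\operatorname{cone}\{\e_j,v_S\}_{j\in J,\,S\in\mathscr{F}}$, where $J\subseteq E$
and $\mathscr{F}$ is a chain of proper subsets containing $J$. A piecewise linear
function $f$ on the first or the second fan has the class
\[
\sum_Ff(v_F)x_F\in\uCH^1(\M)\qquad\text{or}\qquad
\sum_jf(\e_j)y_j+\sum_Ff(v_F)x_F\in\CH^1(\M).
\]
The function is \emph{strictly convex} if every cone is the locus of equality for
some linear function $\lambda\le f$.

\begin{theorem}[\cite{AHK,BHMPW}]\label{thm:kahler}
Let $\ell\in A^1(\M)$ be the class of a strictly convex function, and let
$0\le k\le n/2$.
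\begin{enumerate}
\item (Poincar\'e duality) The pairing $A^k(\M)\times A^{n-k}(\M)\to\R$ is perfect.
\item (Hard Lefschetz) The map $\ell^{n-2k}\colon A^k(\M)\to A^{n-k}(\M)$ is
bijective.
\item (Hodge--Riemann) We have $(-1)^k\deg(\ell^{n-2k}a^2)>0$ for every nonzero
$a\in A^k(\M)$ with $\ell^{n-2k+1}a=0$.
\end{enumerate}
\end{theorem}

\subsection{}
Both rings are instances of one ring $A(P)$ attached to a semimodular lattice $P$,
so each argument is given only once. The ring $A(P)$ has a distinguished class
$\alpha$ of degree one. As a module over $\R[\alpha]$, it is generated by $1$ and by
copies of the rings of the truncated intervals $\Tr[\hat0,F]$. After rescaling these
generators, we show that the forms
\[
(a,b)\longmapsto\deg\big((\alpha+\eps^2\ell)^m\,ab\big)
\]
become block diagonal as $\eps\to0$, with one block for each $F$
(Proposition \ref{prop:limit}). The case $m=0$ gives Poincar\'e duality, and the
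case $m=n-2k$ gives the signatures required by the Hodge--Riemann relations. Once
duality is known, orthogonal subspaces that span automatically form a direct sum,
so Theorem \ref{thm:decomposition} needs no further induction.

\subsection{}
Theorem \ref{thm:kahler} for $\uCH(\M)$ is due to Adiprasito, Huh, and Katz
\cite{AHK}, who pass through a sequence of intermediate fans. The proof in
\cite{BHMPW} and its reformulation by Hsiao \cite{Hsi} delete elements until the
matroid is Boolean, and there they quote the K\"ahler package for projective toric
varieties or simple polytopes. The proof below has no such base case, and it needs
no Minkowski weights, shellability, or pushforward maps.

The closest earlier argument is that of Backman \cite{Bac}, to whom the use of a
rescaled limit inside one Chow ring should be credited. He treats $\uCH(\M)$ with a
special family of ample classes involving a hierarchy of scales, and compares basis
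elements indexed by flags of flats. Poincar\'e duality and a monomial basis are
inputs to his proof. Our simplification is to keep only the largest proper flat of a
flag and to leave the others to the induction, by way of truncation. Then one scale
suffices, $\ell$ is arbitrary, the estimate is the single line
\eqref{eq:exponent}, and duality comes out as a consequence.

Several other ingredients are adapted from earlier work, and all are proved here.
The presentation of $A(P)$ extends that of Feichtner and Yuzvinsky \cite{FY}, and
Lemma \ref{lem:span} corresponds to sorting their basis by largest proper flat. The
link between $\alpha$ and truncation appears in \cite{BES,MM}. Larson \cite{Lar}
proves duality together with the independence of a spanning set, and gives a
different decomposition indexed by flats. The maps $\varphi_F$ are those of
\cite{BHMPW,Lar}, and the recursion defining the degree follows an idea of
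Br\"and\'en and Leake \cite{BL}. The spanning and orthogonality steps in
Section \ref{sec:deletion} are shortened forms of those in \cite{BHMPW}. Deriving
hard Lefschetz from local Hodge--Riemann relations and then deforming the ample
class is the method of McMullen \cite{McM}, as used in \cite[Section 7]{AHK}.

\section{The Chow ring of a semimodular lattice}\label{sec:ring}

In this section we define the ring $A(P)$, the homomorphisms out of it that we
need, and its degree map.

\subsection{The ring}
From now on, $P$ is a finite \emph{semimodular} lattice with $\hat0\ne\hat1$. That
is, $P$ is graded and its rank function is submodular. Writing $\lessdot$ for the
cover relation, we therefore have
\begin{equation}\label{eq:semimodular}
H\lessdot K,\quad H\le F,\quad K\not\le F
\qquad\Longrightarrow\qquad F\lessdot F\vee K.
\end{equation}
We denote the rank of $P$ by $n+1$ and put $\crk F=n+1-\rk F$. Elements other than
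$\hat0$ and $\hat1$ are \emph{interior}. Intervals of $P$, such as $P^F=[\hat0,F]$
and $P_F=[F,\hat1]$, are semimodular. For $n\ge1$, so is the \emph{truncation}
$\Tr P$, which is obtained by removing the coatoms and has the rank function
$\min(\rk,n)$.

\begin{definition}
The graded algebra $A(P)$ has a generator $x_F$ of degree one for each $F\ne\hat0$.
With the notation $x_{\hat0}=1$ and $s_K=\sum_{G\ge K}x_G$ for $K\neq\hat0$, its
relations are
\begin{align}
x_Fx_G&=0\quad\text{for incomparable $F$ and $G$},\tag{R1}\label{R1}\\
x_Hs_K&=0\quad\text{for $H\lessdot K$}.\tag{R2}\label{R2}
\end{align}
We put $\alpha=-x_{\hat1}$.
\end{definition}

The classes $s_K$ generate $A(P)$. So do the interior $x_F$, because for any atom
$K$ the relation $s_K=0$ reads
\begin{equation}\label{eq:alpha}
\alpha=\sum_{K\le G<\hat1}x_G.
\end{equation}
We record two more identities:
\begin{align}
x_Fs_K&=x_Fs_{F\vee K}&&\text{for }K\not\le F,\label{eq:join}\\
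x_F\,\alpha^{\crk F}&=0&&\text{for }F\ne\hat1.\label{eq:vanish}
\end{align}
The first follows from \eqref{R1}. For the second, choose $K$ covering $F$. Then
$x_F\alpha=x_F\sum_{K\le G<\hat1}x_G$ by \eqref{R2}, and we conclude by induction
on $\crk F$.

Let $\mathscr{L}^+(\M)$ be the semimodular lattice obtained from $\mathscr{L}(\M)$
by adjoining a new minimum below $\varnothing$.

\begin{lemma}\label{lem:identify}
We have $\uCH(\M)=A(\mathscr{L}(\M))$ and $\CH(\M)=A(\mathscr{L}^+(\M))$.
\end{lemma}

\begin{proof}
By \eqref{eq:join}, the relations \eqref{R2} in which $H$ is a flat can be written
as $x_Hs_{\cl(j)}=0$ for $j\notin H$. In $\mathscr{L}(\M)$, they all follow from the
relations $s_{\cl(j)}=0$ given by $H=\varnothing$. These eliminate $x_E$ and leave
the linear relations of $\uCH(\M)$. In $\mathscr{L}^+(\M)$, the one further relation
$s_\varnothing=0$ eliminates $x_E$ and gives $s_{\cl(j)}=-y_j$.
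\end{proof}

\subsection{Restriction and truncation}

\begin{lemma}\label{lem:phi}
For interior $F$, there is a graded algebra homomorphism
$\varphi_F\colon A(P)\to A(P^F)\otimes A(P_F)$ with
\[
\varphi_F(x_G)=
\begin{cases}
x_G\otimes1&G<F,\\
x_F\otimes1-\sum_{K>F}1\otimes x_K&G=F,\\
1\otimes x_G&G>F,\\
0&\text{otherwise},
\end{cases}
\qquad
\varphi_F(s_K)=
\begin{cases}
s_K\otimes1&K\le F,\\
1\otimes s_{F\vee K}&K\not\le F.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first formula implies the second, and it respects \eqref{R1}. Let
$H\lessdot K$. If $H$ is incomparable to $F$, then $x_H$ maps to zero. If $K\le F$
or $H>F$, then $x_Hs_K$ maps to a relation of one factor. Otherwise $H\le F$ and
$K\not\le F$. Then $F\vee K$ is an atom of $P_F$ by \eqref{eq:semimodular}, so $s_K$
maps to zero.
\end{proof}

Two quotients can be read off from the presentation. Setting $x_G=0$ for all
$G\not\le F$ turns $A(P)$ into $A(P^F)$, and we call this map $\pi_F$. Setting
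$x_K=0$ for all coatoms $K$ turns $A(P)$ into $A(\Tr P)$, since the relation $x_Hs_K$
for a coatom $K$ becomes the relation $x_Hx_{\hat1}$ of $\Tr P$. For $F\ne\hat1$, we
combine the two and define
\[
J_F=(x_G: G\not\le F\text{ or }G\lessdot F),\qquad
B_F=A(P)/J_F=
\begin{cases}
\R&F=\hat0,\\
0&\rk F=1,\\
A(\Tr P^F)&\rk F\ge2.
\end{cases}
\]
The middle case holds because $x_{\hat0}=1$.

\subsection{The degree map}

\begin{lemma}\label{lem:degree}
There are linear maps $\deg\colon A(P)\to\R$, vanishing outside degree $n$, such
that $\deg(\alpha^n)=1$ and
\begin{equation}\label{eq:degree}
\deg(x_Fa)=(\deg\otimes\deg)(\varphi_Fa)\qquad
\text{for interior $F$ and $a\in A(P)$}.
\end{equation}
\end{lemma}

\begin{proof}
If $n=0$, then $A(P)=\R$. Let $n\ge1$ and use induction. Eliminate $x_{\hat1}$ by
means of one atom, so that $A(P)$ is a quotient of the polynomial ring in the
interior variables. We take \eqref{eq:degree} as the definition of $\deg$ on
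monomials of degree $n$.

The value on a monomial $x_Fx_Ga$ does not depend on whether $F$ or $G$ is used. If
they are incomparable, both values are zero. If $F<G$, then by induction the two
values are the degrees of $(1\otimes\varphi_G)\varphi_Fa$ and
$(\varphi_F\otimes1)\varphi_Ga$ in $A(P^F)\otimes A([F,G])\otimes A(P_G)$. These two
homomorphisms are equal, as they agree on each $s_K$.

We check that $\deg$ kills the relations. If $n=1$, the linear relations equate the
interior variables, and $\deg$ is $1$ on each. If $n\ge2$, a product of degree $n$
of a defining relation and a monomial has the form $x_Fa$ with $F$ interior and
$\varphi_Fa=0$. For a linear relation, take $x_F$ from the monomial. For a quadratic
relation, use $\varphi_F(x_G)=0$ in \eqref{R1} and $\varphi_H(s_K)=0$ in \eqref{R2}.

Finally, \eqref{eq:alpha} and \eqref{eq:vanish} give $\alpha^n=x_K\alpha^{n-1}$ for
an atom $K$. Since $\varphi_K(\alpha)=1\otimes\alpha$, induction gives
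$\deg(\alpha^n)=1$.
\end{proof}

By \eqref{eq:degree}, the map $\deg$ is $1$ on the product over any maximal chain of
interior elements, as in the introduction. Multiplication by
$1\otimes\alpha^{\crk F-1}$ followed by $\deg\otimes\deg$ sees only the component
$\pi_Fa\otimes1$ of $\varphi_Fa$. Hence
\begin{equation}\label{eq:localize}
\deg(x_F\,\alpha^{\crk F-1}a)=\deg(\pi_Fa)\qquad\text{for interior $F$}.
\end{equation}

\section{Proofs of Poincar\'e duality and Theorem \ref{thm:decomposition}}
\label{sec:duality}

In this section we compare $A=A(P)$ with a direct sum of algebras built from
lattices of smaller rank.

\subsection{A spanning set}
Let $\mathscr{C}$ consist of $\hat0$ and the interior elements of rank at least two.
Let $\delta_F$ be the degree of the element $x_F$, so that $\delta_{\hat0}=0$ and
$\delta_F=1$ otherwise. Define
\[
V_F=B_F\otimes\R[t]/(t^{\crk F}),\qquad
V=\bigoplus_{F\in\mathscr{C}}V_F[-\delta_F].
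\]
The degree map of $V_F$ applies that of $B_F$ to the coefficient of $t^{\crk F-1}$.
It is supported in degree $n-2\delta_F$. Choose graded linear sections
$u\mapsto\tilde u$ of the quotient maps $A\to B_F$. For $\eps>0$, define a graded
linear map
\[
\Phi_\eps\colon V\longrightarrow A,\qquad
u\,t^p\longmapsto\eps^{2(j+\delta_F)-\rk F}\,x_F\,\tilde u\,\alpha^p
\qquad(u\in B_F^j).
\]
By \eqref{eq:vanish}, this is well defined and its image is stable under $\alpha$.

\begin{lemma}\label{lem:span}
The map $\Phi_\eps$ is surjective. Moreover, $A^n=\R\alpha^n$ and $A^k=0$ for $k>n$.
\end{lemma}

\begin{proof}
For $F\ne\hat1$, the ideal $x_FJ_F$ lies in $\sum_{K>F}x_KA$. Indeed, if
$G\not\le F$, then either $G>F$ or $x_Fx_G=0$. If $G\lessdot F$, then
$x_Fx_G=-x_G\sum_{K>F}x_K$ by \eqref{R2}. Since $J_F=A$ when $F$ is an atom, we
obtain
\[
x_FA\subseteq\im\Phi_\eps+\sum_{K>F}x_KA\qquad\text{for all }F\ne\hat1.
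\]
Descending induction on $F$ gives $x_FA\subseteq\im\Phi_\eps+\alpha A$. For
$F=\hat0$, this says that $A=\im\Phi_\eps+\alpha A$. Surjectivity follows, because
$\alpha$ is nilpotent and preserves the image. By induction on the rank, the
summands of $V$ with $F\ne\hat0$ vanish in degrees $n$ and above, which proves the
second assertion.
\end{proof}

\subsection{The limit}
We write $a_F$ for the image of $a\in A$ in $B_F$. We claim that
\begin{equation}\label{eq:diagonal}
\deg(x_F^2\,\alpha^{\crk F-1}a)=(-1)^{\delta_F}\deg(a_F)
\qquad\text{for }F\in\mathscr{C}.
\end{equation}
For $F=\hat0$, this restates $\deg(\alpha^n)=1$. Otherwise, by \eqref{eq:localize},
the left side is $-\deg(\alpha\,\pi_Fa)$, computed in $A(P^F)$. In that ring,
$\alpha$ kills the coatom variables by \eqref{R2}, so $b\mapsto\deg(\alpha b)$
descends to $B_F$. It has the value $1$ on $\alpha^{\rk F-2}$, and so by
Lemma \ref{lem:span} it is the degree map of $B_F$. This proves the claim.

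\begin{proposition}\label{prop:limit}
For any $\ell\in A^1$, $m\ge0$, $v\in V_F$, and $v'\in V_G$,
\[
\lim_{\eps\to0}\deg\big((\alpha+\eps^2\ell)^m\,\Phi_\eps(v)\,\Phi_\eps(v')\big)=
\begin{cases}
(-1)^{\delta_F}\deg\big((t+\ell_F)^m\,vv'\big)&F=G,\\
0&F\ne G.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $v=ut^p$ and $v'=u't^{p'}$, with $u\in B_F^j$ and $u'\in B_G^{j'}$. The
expression under the limit is the sum over $r$ of the terms
\[
\binom mr\,\eps^N\deg(x_Fx_G\,\tilde u\tilde u'\,\ell^r\alpha^q),
\]
where $q=p+p'+m-r$ and $N=2(j+\delta_F+j'+\delta_G+r)-\rk F-\rk G$. In a nonzero
term, the product lies in $A^n$, so $j+\delta_F+j'+\delta_G+r=n-q$. Therefore
\begin{equation}\label{eq:exponent}
N=(\crk F-1-q)+(\crk G-1-q).
\end{equation}
Both summands are nonnegative by \eqref{eq:vanish}. Thus a nonzero term survives in
the limit exactly when $q=\crk F-1=\crk G-1$. This forces $F=G$, since distinct
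elements of equal rank are incomparable. By \eqref{eq:diagonal}, the term with $F=G$
and $q=\crk F-1$ contributes $(-1)^{\delta_F}\binom mr\deg(uu'\ell_F^r)$, which is
the asserted value.
\end{proof}

\begin{theorem}\label{thm:duality}
The pairing $(a,b)\mapsto\deg(ab)$ on $A(P)$ is nondegenerate, and $\Phi_\eps$ is
bijective.
\end{theorem}

\begin{proof}
By induction on the rank, the pairing on each $B_F$ is nondegenerate, and hence so is
the pairing on each $V_F$. By Proposition \ref{prop:limit} with $m=0$, the pullback
of the pairing of $A$ along $\Phi_\eps$ is nondegenerate for small $\eps$. So the
surjection $\Phi_\eps$ is injective for small $\eps$, and both claims follow.
\end{proof}

With Lemma \ref{lem:identify}, this proves Theorem \ref{thm:kahler}(1).

\subsection{Deletion}\label{sec:deletion}
Let $P$ be $\mathscr{L}(\M)$ or $\mathscr{L}^+(\M)$, and let $P'$ be the
corresponding lattice of $\M\setminus i$. We apply the formula
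$\theta(x_G)=x_G+x_{G\cup i}$ to all generators of $A(P')$, including the top one.
Then
\[
\theta(s_K)=s_{\cl(K)}.
\]
The map $\theta$ is well defined. It respects \eqref{R1}, and it respects the linear
relations because $\cl$ takes atoms to atoms. If $\hat0\ne H\lessdot K$ in $P'$ and
$F$ is a flat of $\M$ with $F\setminus i=H$, then $F\vee\cl(K)$ covers $F$. Thus
$x_Fs_{\cl(K)}=0$ by \eqref{eq:join}, which gives the other relations \eqref{R2}.

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Let $\mathscr{S}$ be $\mathscr{S}_i$, with $E\setminus i$ added if $i$ is a coloop.
For $F\in\mathscr{S}$, put
\[
z_F=x_{F\cup i}=\theta(x_F)-x_F.
\]
In both cases of the theorem, the proposed summands add up to the $C$-module
$D=C+\sum_{F\in\mathscr{S}}z_FC$.

\smallskip\noindent\emph{The summands span.}
For $F\in\mathscr{S}$, both $z_F$ and $x_F$ lie in $D$. Every other generator $x_G$
equals $\theta(x_{G\setminus i})$, except possibly $x_{\{i\}}$ in $\uCH(\M)$, which
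the relation $s_{\{i\}}=0$ expresses through the rest. So $A^1\subseteq D$, and it
suffices to show that $D$ contains all products $z_Fz_{F'}$.

Let $F\in\mathscr{S}$ and $G>F\cup i$. The sets $G\setminus i$ and $F\cup i$ are
incomparable, so
\begin{equation}\label{eq:absorb}
z_Fx_G=z_F\,\theta(x_{G\setminus i})\in z_FC.
\end{equation}
Together with \eqref{R1}, this handles $F\ne F'$. The relation $x_Fs_{F\cup i}=0$
handles the squares:
\[
z_F^2=\theta(x_F)\,s_{F\cup i}-\sum_{G>F\cup i}z_Fx_G\ \in\ CA^1+z_FC\subseteq D.
\]

\smallskip\noindent\emph{The summands are orthogonal.}
We show that
\begin{equation}\label{eq:orthogonal}
\deg(z_FC)=0\qquad\text{for }F\in\mathscr{S}_i.
\end{equation}
The algebra $C$ is generated by the $s_K$ with $K=\cl(K\setminus i)$, and if such a
flat $K$ lies in $F\cup i$, then it lies in $F$. By Lemma \ref{lem:phi},
\[
\varphi_{F\cup i}(C)\subseteq\theta\big(A(P^F)\big)\otimes A(P_{F\cup i}),
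\]
where $\theta\colon A(P^F)\to A(P^{F\cup i})$ is the deletion map of $\M^{F\cup i}$.
The ring $A(P^F)$ vanishes in the top degree of $A(P^{F\cup i})$, so
\eqref{eq:orthogonal} follows from \eqref{eq:degree}.

Put $C_0=C$ in case (1), and $C_0=C+x_{E\setminus i}C=C+z_{E\setminus i}C$ in
case (2). By \eqref{R1}, \eqref{eq:absorb}, and \eqref{eq:orthogonal}, the spaces
$C_0$ and $z_FC$ for $F\in\mathscr{S}_i$ are mutually orthogonal. They span $A$. By
Theorem \ref{thm:duality}, their sum is direct and the pairing is nondegenerate on
each of them.

\smallskip\noindent\emph{The summand $C_0$.}
In case (1), we have $\theta(\alpha)=\alpha$, so $\theta$ preserves the degree map.
It is then injective by duality for $A(P')$. In case (2), we have
$P'=P^{E\setminus i}$, and $\varphi_{E\setminus i}\theta$ is the identity because it
fixes each $s_K$. So $\theta$ is again injective. Since $C^n=0$ in this case,
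\eqref{eq:degree} gives
\[
\deg\big((\theta(a)+x_{E\setminus i}\theta(b))\,\theta(b')\big)=\deg(bb')
\qquad\text{for }a,b,b'\in A(P').
\]
By duality for $A(P')$, the equation $\theta(a)+x_{E\setminus i}\theta(b)=0$ implies
$b=0$. Hence $C_0=C\oplus x_{E\setminus i}C$ and $x_{E\setminus i}C\cong A(P')[-1]$.

\smallskip\noindent\emph{The other summands.}
Let $F\in\mathscr{S}_i$. As $A([F,F\cup i])=\R$, we have a homomorphism
\[
\rho=(\varphi_F\otimes1)\varphi_{F\cup i}\colon
C\longrightarrow A(P^F)\otimes A(P_{F\cup i}).
\]
It is surjective, since $\rho(s_K)=s_K\otimes1$ for $K\le F$ and
$\rho(s_{\cl(K\setminus i)})=1\otimes s_K$ for $K>F\cup i$. For $a,b\in C$,
equations \eqref{eq:orthogonal} and \eqref{eq:degree} give
\[
\deg(z_Fa\cdot z_Fb)=-\deg(x_Fz_F\,ab)=-\deg\big(\rho(a)\rho(b)\big).
\]
The pairings at both ends are nondegenerate, so $z_Fa=0$ if and only if $\rho(a)=0$.
Thus $z_FC\cong A(P^F)\otimes A(P_{F\cup i})[-1]$.

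Finally, each summand is a nonzero cyclic module over the local ring $A(P')$, and
such a module is indecomposable.
\end{proof}

\section{Proof of Theorem \ref{thm:kahler}}\label{sec:kahler}

We prove parts (2) and (3) for every semimodular lattice and every ample class, in
the sense defined below.

\subsection{Polarizations}
Let $A$ be a finite-dimensional commutative graded algebra with a degree map
supported in degree $n$ and a nondegenerate pairing. We say that $\ell\in A^1$
\emph{polarizes} $A$ if statements (2) and (3) of Theorem \ref{thm:kahler} hold for
all $k\le n/2$. Put
\[
Q^k_\ell(a,b)=\deg(\ell^{n-2k}ab)\qquad(a,b\in A^k),
\]
and call $a\in A^k$ \emph{primitive} if $\ell^{n-2k+1}a=0$. Hard Lefschetz says that
all the $Q^k_\ell$ are nondegenerate. In that case $A^k$ is the
$Q_\ell^k$-orthogonal sum of its primitive part and $\ell A^{k-1}$, and the form on
$\ell A^{k-1}$ is a copy of $Q_\ell^{k-1}$. Hence $\ell$ polarizes $A$ if and only if
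each $Q^k_\ell$ is nondegenerate with signature
\begin{equation}\label{eq:signature}
\sum_{j\le k}(-1)^j(\dim A^j-\dim A^{j-1}).
\end{equation}

The next lemma is standard linear algebra \cite[Proposition 7.7]{AHK}. We recall the
usual proof by representation theory.

\begin{lemma}\label{lem:tensor}
If $\ell$ polarizes $A$ and $\ell'$ polarizes $A'$, then
$\ell\otimes1+1\otimes\ell'$ polarizes $A\otimes A'$.
\end{lemma}

\begin{proof}
Hard Lefschetz is equivalent to the existence of a representation of
$\mathrm{SL}_2(\R)$ on $A$ with raising operator $\ell$ in which $A^k$ has weight
$2k-n$. For primitive $a\in A^k$ and $m=n-2k$, the Weyl element $w$ sends
$\ell^ja/j!$ to $(-1)^j\ell^{m-j}a/(m-j)!$. So the Hodge--Riemann relations say that
$(-1)^r\deg(b\cdot wb')$ is a positive definite form on $A^r$ for every $r$. Both
the representation and this form are compatible with tensor products.
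\end{proof}

\subsection{Ample classes}
A function $c\colon P\to\R$ gives, for each interval $I=[G,F]$ with $G<F$, a class
\[
\ell_I(c)=\sum_{G<K\le F}\big(c(K)-c(G)\big)x_K\in A^1(I).
\]
We call $c$ and its class $\ell_P(c)$ \emph{ample} if every $\ell_I(c)$ can be
written as $\sum_{G<K<F}\mu_Kx_K$ with all $\mu_K>0$.

\begin{lemma}\label{lem:ample}
Let $\ell\in A^1(P)$ be ample.
\begin{enumerate}
\item For interior $F$, we have $\varphi_F(\ell)=\ell'\otimes1+1\otimes\ell''$ with
$\ell'$ and $\ell''$ ample.
\item For interior $F$ of rank at least two, $\ell_F\in A^1(\Tr P^F)$ is ample.
\item For $\eps>0$, the class $\alpha+\eps^2\ell$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\ell_P(c)$ with $c$ ample. The restriction of $c$ to any interval is
ample. Lemma \ref{lem:phi} gives (1) with $\ell'=\ell_{P^F}(c)=\pi_F(\ell)$ and
$\ell''=\ell_{P_F}(c)$. An interval of $\Tr P^F$ is an interval $I$ of $P$ or the
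truncation of one. Setting the coatom variables to zero takes $\ell_I(c)$ to
$\ell_{\Tr I}(c)$ and leaves the other coefficients $\mu_K$ positive, which proves
(2). For (3), multiply $c$ by $\eps^2$ and then subtract $1$ from its value at
$\hat1$. The second step adds $0$ or $\alpha$ to each $\ell_I$, and $\alpha$ is a
nonnegative combination of interior variables by \eqref{eq:alpha}.
\end{proof}

\begin{lemma}\label{lem:convex}
The class of a strictly convex function $f$ in $\uCH(\M)$ or $\CH(\M)$ is ample.
\end{lemma}

\begin{proof}
Linear functions have class zero, so in the augmented case we may assume that
$f(\e_j)=0$ for all $j$. Set $c_f(K)=f(v_K)$ for flats $K$, and $c_f(\hat0)=0$. Then
the class of $f$ is $\ell_P(c_f)$. Fix an interval $I=[G,F]$.

If $G$ is a flat, choose a linear $\lambda\le f$ with equality exactly on
$\operatorname{cone}\{v_G,v_F\}$. In $A(I)$ we have
\[
\ell_I(c_\lambda)=\sum_{j\in F\setminus G}\lambda(\e_j)\,s_{\cl(G\cup j)}=0.
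\]
If $G$ is the new minimum of $\mathscr{L}^+(\M)$, use
$\operatorname{cone}\{v_F,\e_j\}_{j\in F}$ instead. Then $\lambda(\e_j)=0$ for
$j\in F$, so $\ell_I(c_\lambda)=\lambda(v_F)s_\varnothing=0$. In both cases,
\[
\ell_I(c_f)=\ell_I(c_{f-\lambda})=\sum_{G<K<F}(f-\lambda)(v_K)\,x_K.
\]
The coefficients are positive, because these $v_K$ lie outside the chosen cone.
\end{proof}

\subsection{The induction}
By Lemmas \ref{lem:identify} and \ref{lem:convex}, the following statement completes
the proof of Theorem \ref{thm:kahler}.

\begin{theorem}
Every ample class $\ell$ polarizes $A(P)$.
\end{theorem}

\begin{proof}
We use induction on the rank, the case $n=0$ being trivial.

We first prove hard Lefschetz. By duality, it is enough to show that $a=0$ whenever
$a\in A^k$, $2k<n$, and $\ell^{n-2k}a=0$. For interior $F$, the class
$\varphi_F(\ell)$ polarizes $A(P^F)\otimes A(P_F)$, by induction and Lemmas
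\ref{lem:tensor} and \ref{lem:ample}(1). That algebra has top degree $n-1$, so
$\varphi_F(a)$ is primitive. Write $\ell=\sum\mu_Fx_F$ over the interior $F$, with
all $\mu_F>0$. By \eqref{eq:degree},
\[
0=(-1)^k\deg(\ell^{n-2k}a^2)
=\sum_F\mu_F\,(-1)^kQ^k_{\varphi_F(\ell)}\big(\varphi_F(a),\varphi_F(a)\big).
\]
The Hodge--Riemann relations for these algebras force every $\varphi_F(a)$ to
vanish. By \eqref{eq:degree} again, $a$ is orthogonal to all the ideals $x_FA$ with
$F$ interior. Their sum contains $A^{n-k}$, so $a=0$.

It remains to find the signature of $Q^k_\ell$. By Lemma \ref{lem:ample}(3) and the
preceding paragraph, $Q^k_{\alpha+\eps^2\ell}$ is nondegenerate for all $\eps>0$, so
its signature does not depend on $\eps$. As $\eps\to\infty$, the class
$\eps^{-2}(\alpha+\eps^2\ell)$ tends to $\ell$, so this signature is that of
$Q^k_\ell$. As $\eps\to0$, Proposition \ref{prop:limit} with $m=n-2k$ shows that the
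pullback of $Q^k_{\alpha+\eps^2\ell}$ along the isomorphism $\Phi_\eps$ tends to
\[
\bigoplus_{F\in\mathscr{C}}(-1)^{\delta_F}Q^{k-\delta_F}_{t+\ell_F}
\qquad\text{on}\qquad V^k=\bigoplus_{F\in\mathscr{C}}V_F^{k-\delta_F}.
\]
The class $t$ polarizes $\R[t]/(t^{\crk F})$. By induction and Lemmas
\ref{lem:tensor} and \ref{lem:ample}(2), the class $t+\ell_F$ therefore polarizes
$V_F$. So the limit is nondegenerate, and by \eqref{eq:signature} its signature is
\[
\sum_{F\in\mathscr{C}}\sum_{j\le k}(-1)^j
\big(\dim V_F^{j-\delta_F}-\dim V_F^{j-1-\delta_F}\big)
=\sum_{j\le k}(-1)^j(\dim A^j-\dim A^{j-1}).
\]
Hence $Q^k_\ell$ has the signature \eqref{eq:signature}, and $\ell$ polarizes $A(P)$.
\end{proof}

\begin{thebibliography}{BHMPW}

\bibitem[AHK]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz,
\emph{Hodge theory for combinatorial geometries},
Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[Bac]{Bac}
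S.~Backman,
\emph{Permutahedral classes and the Hodge--Riemann relations for matroids},
arXiv:2612.07842.

\bibitem[BES]{BES}
S.~Backman, C.~Eur, and C.~Simpson,
\emph{Simplicial generation of Chow rings of matroids},
J. Eur. Math. Soc. \textbf{26} (2024), 4491--4535.

\bibitem[BHMPW]{BHMPW}
T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang,
\emph{A semi-small decomposition of the Chow ring of a matroid},
Adv. Math. \textbf{409} (2022), 108646; arXiv:2002.03341.

\bibitem[BL]{BL}
P.~Br\"and\'en and J.~Leake,
\emph{Lorentzian polynomials on cones and the Heron--Rota--Welsh conjecture},
arXiv:2110.00487.

\bibitem[FY]{FY}
E.~M.~Feichtner and S.~Yuzvinsky,
\emph{Chow rings of toric varieties defined by atomic lattices},
Invent. Math. \textbf{155} (2004), 515--536.

\bibitem[Hsi]{Hsi}
A.~Hsiao,
\emph{Hodge theory of matroids by star subdivisions},
arXiv:2509.10909.

\bibitem[Lar]{Lar}
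M.~Larson,
\emph{Straightening laws for Chow rings of matroids},
arXiv:2402.03444.

\bibitem[MM]{MM}
M.~Mastroeni and J.~McCullough,
\emph{Chow rings of matroids are Koszul},
arXiv:2111.00393.

\bibitem[McM]{McM}
P.~McMullen,
\emph{On simple polytopes},
Invent. Math. \textbf{113} (1993), 419--444.

\end{thebibliography}

\end{document}
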